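\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{context}[theorem]{Context}

\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gK}{\mathfrak K}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gs}{\mathfrak s}
\newcommand{\cY}{\mathcal Y}

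\begin{document}

\title{Failure of the \L o\'s conjecture for Borel structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah conjectured that Morley's theorem has an analogue for definable
structures on the reals. Categoricity across forcing extensions, in one
cardinal $\ge\aleph_\omega$ or at least $\ge\aleph_{\omega_1}$, should
transfer to all such cardinals, and so should freeness. We refute this in
ZFC. For each $n\ge2$ we construct a Borel abelian group which is free
whenever $2^{\aleph_0}\le\aleph_{\omega_n}$, but is categorical in no
sufficiently large cardinal. Under GCH its categoricity stops exactly at
$\aleph_{\omega_n}$. The version of the conjecture for c.c.c.\ forcing
consistently fails as well.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Aims}

\begin{question}
Does Morley's theorem hold for definable structures on the reals?
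\end{question}

This is the test problem which Shelah \cite{Sh849} sets for a classification
theory of such structures. A definition, unlike a theory, has a single model.
So he evaluates the definition in two forcing extensions with the same
continuum, and asks whether the results are isomorphic. The complex field
passes this test and the real field does not.

\begin{definition}[{\cite[Definition 0.5]{Sh849}}]\label{0.def}
Let $\gA$ be a $\Sigma^1_1$ structure, let $\gK$ be a class of pairs
$\bbP\lessdot\bbQ$ of forcing notions, and let $\cf(\aleph_\alpha)>\aleph_0$.

1) An \emph{$\alpha$-pair} is a pair $\bbP\lessdot\bbQ$ such that $\bV^\bbP$
and $\bV^\bbQ$ have the same $\aleph_\alpha$ and both satisfy
$2^{\aleph_0}=\aleph_\alpha$.

2) $\gA$ is \emph{categorical in $\aleph_\alpha$ for $\gK$} when $\gK$ contains
an $\alpha$-pair and, for every $\alpha$-pair in $\gK$, the structures
$\gA[\bV^\bbP]$ and $\gA[\bV^\bbQ]$ are isomorphic in $\bV^\bbQ$.

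3) An algebra $\gA$ is \emph{free in $\aleph_\alpha$ for $\gK$} when $\gK$
contains an $\alpha$-pair and $\gA$ is free in every extension occurring in
such a pair.

4) $\gK_{\rm card}$ is the class of pairs whose two extensions have the same
cardinals.
\end{definition}

The analogue of the \L o\'s conjecture is the following.

\begin{conjecture}[{Shelah \cite[Conjecture 0.6]{Sh849}}]\label{0.conj}
1) A $\Sigma^1_1$ structure categorical for $\gK_{\rm card}$ in one
$\aleph_\alpha\ge\aleph_\omega$ is so in all $\aleph_\alpha\ge\aleph_\omega$ of
uncountable cofinality.

2) Failing that, this holds with $\aleph_{\omega_1}$ in place of
$\aleph_\omega$, or for c.c.c.\ forcing, or with both changes.

3) The same holds for freeness.
\end{conjecture}

The bound $\aleph_\omega$ comes from \cite[\S5]{Sh771}, which gives for each $n$
an $F_\sigma$ abelian group categorical in $\aleph_\alpha$ exactly when
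$\alpha\le n$. We show that $n$ can be replaced by $\omega_n$.

\begin{theorem}\label{0.groups}
For each $n\ge2$ there is a Borel abelian group $G_n$ of cardinality continuum,
defined without parameters, for which ZFC proves the following.
\begin{enumerate}
\item[(1)] Every subgroup of $G_n$ of cardinality $\le\aleph_{\omega_n}$ is free.
\item[(2)] If CH holds, then $G_n$ is free after adding any number of Cohen reals.
\item[(3)] If $2^{\aleph_i}=\aleph_{i+1}$ for $i\le n+1$, then in some
cofinality preserving extension $G_n$ has a non-free subgroup of cardinality
$\aleph_{\omega_n+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{0.main}
Let $n\ge2$, let $\gK$ be $\gK_{\rm card}$ or the class of all pairs, and let
$\aleph_\alpha$ range over the cardinals of uncountable cofinality.
\begin{enumerate}
\item[(1)] If $\alpha\le\omega_n$, then $G_n$ is categorical and free in
$\aleph_\alpha$ for $\gK$.
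\item[(2)] If $\alpha>\beth_{n-1}^+$, then it is neither. So under GCH each of
the two properties is equivalent to $\alpha\le\omega_n$.
\item[(3)] Every model of GCH has a cofinality preserving extension in which,
for c.c.c.\ forcing, each of the two properties is equivalent to
$\alpha\le\omega_n$, whereas for Cohen forcing both hold in every
$\aleph_\alpha$.
\end{enumerate}
\end{theorem}

Thus the transfer of categoricity and the transfer of freeness are refutable in
ZFC, at $\aleph_\omega$, at $\aleph_{\omega_1}$, and at every other threshold
below $\aleph_{\omega_\omega}$. Their c.c.c.\ versions are not provable. Part
(3) also shows that Cohen forcing does not suffice to test categoricity,
contrary to an expectation in \cite[\S0]{Sh849}. No large cardinals are used.

\subsection{Outline of the Paper}

In \S1 we attach to each set of tuples of reals an abelian group. The group is
free exactly when the set is \emph{thin}, that is, has a decomposition of the
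Kuratowski--Sierpi\'nski kind.

In \S2 we define \emph{sparse systems}. These are multipartite graphs in which
certain sets of common neighbours are countable. We prove that in a sparse
system any set of at most $\aleph_{\omega_n}$ transversal cliques is thin. The
point is that a counterexample has to use two different cofinalities
$\ge\aleph_n$, and below $\aleph_{\omega_n}$ only one is available.

At $\aleph_{\omega_n+1}$ two are available: that of $\aleph_{\omega_n}$ and
that of the points of a stationary set. In \S3 we use them to force a sparse
system whose cliques are not thin. In \S4 we define a Borel system which is
sparse in every universe, and map a sufficiently large part of the forced
system into it by c.c.c.\ forcing. The theorems are deduced in \S5.

\subsection{Earlier Work and Conventions}

Freeness of Borel abelian groups is studied in \cite{Sh402} and
\cite[\S5]{Sh771}, and the groups of \S1 are modelled on those of the latter.
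Claim \ref{1.reflect} is a form of the first step in Shelah's analysis of
non-freeness by $\lambda$-systems \cite{Sh161}; de la Vega \cite{dlV} treats
decompositions of grids in a similar way. Claim \ref{2.cover} adapts the
argument with characteristic functions of elementary submodels from pcf theory
\cite{Shg}. Without definability, the passage from $\kappa$ to
$\aleph_{\kappa+1}$ for almost free groups is due to Magidor and Shelah
\cite{MS}. Shrinking intersections one cardinal at a time by forcing is
Baumgartner's method \cite{Ba}. Adding a Borel set together with an embedding
into it, by finite conditions, goes back to \cite{Sh522}; see also \cite{KS}.

To refute Conjecture \ref{0.conj} it is not enough to have an almost free
non-free Borel group in some model. One definition has to give a free group in
\emph{every} extension with small continuum. Sparse systems are designed to
guarantee this.

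Countable means finite or countably infinite. A forcing notion is
$\kappa$-closed if decreasing sequences of length $<\kappa$ have lower bounds.
We write $\chi$ for a sufficiently large regular cardinal.

\section{Thin sets and free groups}

\begin{definition}
1) A \emph{line in direction $i$} consists of the $m$-tuples with prescribed
entries outside the $i$-th place. We identify it with $i$ together with those
entries.

2) A set $X$ of $m$-tuples is \emph{thin} when $X=X_1\cup\dots\cup X_m$, where
$X_i$ meets each line in direction $i$ in a countable set. Equivalently, there
is a countable-to-one map assigning to each $e\in X$ a line through $e$.

3) $X$ is \emph{critical} when it is not thin but all its subsets of smaller
cardinality are thin.
\end{definition}

Every non-thin set has a critical subset. By Kuratowski's theorem \cite{Ku}, a
set of fewer than $\aleph_m$ many $m$-tuples is thin.

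\begin{definition}\label{1.group}
Fix a Borel injection $e\mapsto r_e$ from the $m$-tuples of reals into
${}^\omega2$. Take the rational vector space with basis vectors $y_e$, for such
tuples $e$, and $x_{L,\sigma}$, for lines $L$ and $\sigma\in{}^{<\omega}2$. Put
\[
a_{e,j}=\sum_{L\ni e}x_{L,r_e\rest j},\qquad
y_{e,j}=2^{-j}\Bigl(y_e+\sum_{i<j}2^ia_{e,i}\Bigr),
\]
so that $2y_{e,j+1}=y_{e,j}+a_{e,j}$. The \emph{generators of $e$} are the
$y_{e,j}$ and the $x_{L,r_e\rest j}$ with $L\ni e$ and $j<\omega$. Let $G(X)$ be
the subgroup generated by the generators of all $e\in X$. Let $G^+(X)$ be
generated by $G(X)$ and all the $x_{L,\sigma}$; it is the direct sum of $G(X)$
and a free group.
\end{definition}

\begin{claim}\label{1.free}
$G(X)$ is free if and only if $X$ is thin.
\end{claim}

\begin{proof}
Suppose that $G(X)$ is free, and take supports with respect to a basis. The
$y_e$ are linearly independent. So by Hall's theorem for families of finite
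sets \cite{Ha} there is an injective choice $b(e)\in\supp(y_e)$. Some $a_{e,j}$
has $b(e)$ in its support, since otherwise the coefficient of $b(e)$ in $y_e$
would be divisible by every $2^j$. Assign to $e$ a line $L\ni e$ such that
$b(e)\in\supp(x_{L,r_e\rest j})$ for some $j$. Each line allows only countably
many values of $b(e)$, so the assignment is countable-to-one.

Conversely let $e\mapsto L(e)$ witness thinness. Call a set of lines closed if,
whenever it contains $L(e)$, it contains every line through $e$. Each line lies
in a countable closed set, and unions of closed sets are closed. So the set of
all lines is the union of an increasing continuous chain of closed sets
$\mathcal L_\xi$, starting from $\emptyset$, with countable differences.
Well-order $X$ by the least $\xi$ with $L(e)\in\mathcal L_\xi$, giving each of
the resulting countable blocks order type $\le\omega$. A tuple in an earlier
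block than $e$ cannot lie on $L(e)$. Hence $e$ has finitely many predecessors
on $L(e)$.

Consequently there is $j_e$ such that, for $j\ge j_e$, the vector
$z_j=x_{L(e),r_e\rest j}$ is not a generator of any predecessor of $e$. Let $H$
be the group generated by the generators of these predecessors. Consider the
$y_{e,j}$ with $j\ge j_e$, together with those $x$-generators of $e$ which are
neither among these $z_j$ nor generators of a predecessor. They are linearly
independent over $H$, because the $y_{e,j}$ are triangular in
$y_e,z_{j_e},z_{j_e+1},\dots$. Together with $H$ they generate all generators of
$e$, by the relations $2y_{e,j+1}=y_{e,j}+a_{e,j}$. Thus $G(X)$ is the union of
a continuous chain starting from $0$ with free successive quotients, so it is
free.
\end{proof}

\begin{conclusion}\label{1.regular}
A critical set of tuples of reals has regular uncountable cardinality.
\end{conclusion}

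\begin{proof}
Countable sets are thin. If $X$ is critical, then $G(X)$ is a non-free group of
cardinality $|X|$. Each smaller subgroup lies in some $G(X')$ with $|X'|<|X|$,
so it is free. Shelah's singular compactness theorem \cite{Sh52} says that such
a group cannot have singular cardinality.
\end{proof}

\begin{definition}
For regular uncountable $\theta$, a \emph{$\theta$-model} is a
$K\prec(H(\chi),\in)$ such that $|K|<\theta$, $\theta\in K$,
$K\cap\theta\in\theta$, and $K$ is the union of an increasing continuous chain,
of limit length, of members of $K$.
\end{definition}

We constantly use the fact that a member of a $\theta$-model $K$ of cardinality
$<\theta$ is a subset of $K$. For a set $X$ of $m$-tuples, let $X(i,v)$ be the
set of $(m-1)$-tuples which become members of $X$ when $v$ is inserted in the
$i$-th place.

\begin{claim}\label{1.reflect}
Let $X$ be a critical set of $m$-tuples of reals, $m\ge2$, $\theta=|X|$ and
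$p\in H(\chi)$. There are a $\theta$-model $K$ containing $X$ and $p$, an index
$i$, and a real $v\notin K$ such that $X(i,v)\cap K$ is not thin.
\end{claim}

\begin{proof}
Suppose not. Take an increasing continuous chain
$\langle K_\xi:\xi<\theta\rangle$ of $\theta$-models containing $X$ and $p$
whose union includes $\theta$, and hence $X$. The rank of an element of the
union is the least $\xi$ such that it belongs to $K_\xi$. Fix witnesses to the
thinness of all the sets $X\cap K_\xi$, and of all the sets $X(i,v)\cap K_\xi$
with $v\notin K_\xi$.

Let $e\in X$ have rank $\xi$. If $\xi=0$ or two entries of $e$ have rank $\xi$,
assign to $e$ the line given by the witness for $X\cap K_\xi$. Otherwise
$\xi=\eta+1$ and exactly one entry $e_i$ has rank $\xi$. Then use the witness
for $X(i,e_i)\cap K_\eta$, which gives a line through $e$ in a direction other
than $i$.

In both cases an entry of rank $\xi$ is among the prescribed entries of the
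line. So the line determines $\xi$, and in the second case also $(i,e_i)$. The
assignment is therefore countable-to-one, a contradiction.
\end{proof}

\section{Sparse systems}

\begin{context}
From now on $n\ge2$ is fixed and $k=n+3$.
\end{context}

\begin{definition}
A \emph{system} consists of the following.

1) A graph $\Gamma$ on a disjoint union of \emph{sorts} $S_1,\dots,S_k$, with no
edge inside a sort. We write $\Gamma(v)$ for the set of neighbours of $v$, and
put $W=S_{n+2}$ and $D=S_{n+3}$. Vertices of sort $\le n+1$ are \emph{low}. A
\emph{$j$-cell} is a clique in $S_1\times\dots\times S_j$, and a \emph{cell} is
a $k$-cell. The only $0$-cell is the empty tuple.

2) An integer label $\lab(d,x,\bar u)\ge-(j-2)$ for every \emph{flag}. A flag is
a clique $(d,x,\bar u)$ in which $d\in D$, $x\in S_j$ with $j\in\{n,n+1\}$, and
$\bar u$ is a $(j-2)$-cell.
\end{definition}

\begin{definition}\label{2.test}
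The \emph{test sets} of a system are the following sets.
\begin{enumerate}
\item[(a)] $\Gamma(d)\cap\Gamma(d')\cap W$, for distinct $d,d'\in D$.
\item[(b)] $\Gamma(v)\cap\Gamma(v')\cap S_i$, for distinct $v,v'\in S_j$, where
$i<j<k$ and $i<n$.
\item[(c)] $\Gamma(d)\cap\Gamma(v)\cap\Gamma(v')\cap S_i$, for $d\in D$ and
distinct $v,v'\in S_j$, where $i<j<k$.
\item[(d)] $\Gamma(d)\cap\Gamma(x)\cap W$, for $d\in D$ and low
$x\notin\Gamma(d)$.
\item[(e)] $\{x:\lab(d,x,\bar u)=\lab(d',x,\bar u)\ge0\text{ for some }\bar u\}$,
for distinct $d,d'\in D$.
\item[(f)] $\{u_i:\lab(d,x,\bar u)=-i\}$, where $i\ge1$, $d$, $x$ and the
entries of $\bar u$ other than $u_i$ are fixed.
\end{enumerate}
The fixed vertices in each clause are the \emph{parameters} of the test set.
The system is \emph{sparse} when all its test sets are countable.
\end{definition}

\begin{discussion}
Clauses (a) and (c) force the sorts to appear in their natural order when Claim
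\ref{1.reflect} is applied repeatedly. Clause (d) allows adjacency to $d$ to be
read off from $W$. Clauses (b), (e) and (f) replace the demand that two members
of $D$ have fewer than $\aleph_j$ common neighbours in $S_j$, for $j=n,n+1$.
That demand is unsuitable for Borel graphs, since an uncountable Borel set has
cardinality continuum.

For \S4, note that every parameter of a test set is adjacent to every member of
it.
\end{discussion}

In the rest of this section we fix a sparse system whose vertices are reals. All
elementary submodels are understood to contain it.

\begin{claim}\label{2.descent}
Let $2\le j\le k$, let $L$ be a critical set of $j$-cells, $\theta=|L|$ and
$p\in H(\chi)$. If $j<k$, assume that some $d\in D$ is adjacent to all vertices
of $L$. Then there are a $\theta$-model $K$ containing $L$ and $p$, a vertex
$v\in S_j\setminus K$, and a critical set $L'\subseteq L(j,v)\cap K$.

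Moreover $|L'|\le|K\cap\theta|<\theta$, and $\theta$ many vertices of sort $j$
occur in $L$.
\end{claim}

\begin{proof}
Take $K,i,v$ from Claim \ref{1.reflect}, with $d\in K$ if $j<k$. Suppose $i<j$.
As $L(i,v)\cap K$ is not thin, it contains two tuples which differ only in
their entries of sort $i+1$. These entries $y\ne y'$ belong to $K$ and are
adjacent to $v$. If $i+1=k$, then $v$ lies in the test set (a) with parameters
$y,y'$. Otherwise $v$ lies in a test set (c) with parameters $d,y,y'$, where for
$j=k$ we take $d$ to be the common last entry of the two tuples. In either case
$v$ lies in a countable member of $K$, a contradiction.

So $i=j$, and we let $L'$ be a critical subset of $L(j,v)\cap K$. The model $K$
contains an enumeration of the vertices of $L$ in type $\theta$, which gives the
bound on $|L'|$. The set of vertices of sort $j$ in $L$ is a member but not a
subset of $K$, so it has cardinality $\theta$.
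\end{proof}

\begin{claim}\label{2.cover}
Let $\aleph_n\le\mu<\lambda<\aleph_{\omega_n}$ with $\mu,\lambda$ regular. Let
$N$ be a $\lambda$-model and $M$ a $\mu$-model, both containing a sequence
$\langle b_\gamma:\gamma<\lambda\rangle$ of bijections
$b_\gamma:|\gamma|\to\gamma$. Then for each $\gamma\in M\cap N\cap\lambda$, the
set $M\cap\gamma$ is a union of at most $\aleph_{n-1}$ members of $N$.
\end{claim}

\begin{proof}
Call such a union good. There are at most $\aleph_{n-1}$ cardinals below
$\lambda$, so all of them belong to $M\cap N$. Since
$M\cap\gamma=b_\gamma[M\cap|\gamma|]$, it suffices to show by induction on
cardinals $\kappa<\lambda$ that $M\cap\kappa$ is good. Note that
$\kappa+1\subseteq N$.

If $\kappa\le\mu$, then $M\cap\kappa$ is an ordinal $\le\kappa$, so it belongs
to $N$. At a limit cardinal take the union over the smaller cardinals.

Let $\kappa=\sigma^+>\mu$ and $\beta=\sup(M\cap\kappa)<\kappa$. Write
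$M\cap\sigma=\bigcup_{\iota<\omega_{n-1}}Y_\iota$ with $Y_\iota\in N$. For
$\gamma\in M\cap[\sigma,\kappa)$ we have
$M\cap\gamma=\bigcup_\iota b_\gamma[Y_\iota]$, which is good. This settles the
case $\cf(\beta)<\aleph_n$.

Suppose $\cf(\beta)\ge\aleph_n$. The model $M$ is the union of a continuous
chain of its members $M_\eta$, and the ordinals $\sup(M_\eta\cap\kappa)$ form a
club $C\subseteq M$ in $\beta$. Let
\[
Y'_\iota=\bigl\{\zeta<\beta:\{\gamma\in[\sigma,\beta):\zeta\in b_\gamma[Y_\iota]\}
\text{ is stationary in }\beta\bigr\}.
\]
Then $Y'_\iota\in N$. Also $Y'_\iota\subseteq M$, since stationary sets meet
$C$. If $\zeta\in M\cap\kappa$, then for all large $\gamma\in C$ some $\iota$
has $\zeta\in b_\gamma[Y_\iota]$, and one $\iota$ works stationarily often. Hence
$M\cap\kappa=\bigcup_\iota Y'_\iota$.
\end{proof}

\begin{theorem}\label{2.small}
In a sparse system on a set of reals, every set of at most $\aleph_{\omega_n}$
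cells is thin.
\end{theorem}

\begin{proof}
Otherwise there is a critical set $X$ of cells, of cardinality
$\lambda\le\aleph_{\omega_n}$. By Conclusion \ref{1.regular},
$\lambda<\aleph_{\omega_n}$. Fix a bijection $\pi$ from $\lambda$ onto the
vertices of $X$, and a sequence $\bar b$ as in Claim \ref{2.cover}.

Apply Claim \ref{2.descent} three times. The first application, to $X$, gives a
$\lambda$-model $N$ containing $\pi$ and $\bar b$, a vertex $d\in D\setminus N$,
and a critical set $L_{n+2}\subseteq N$. Let $\mu=|L_{n+2}|$. The second, to
$L_{n+2}$, gives a $\mu$-model $M$ containing $d$, $\pi$ and $\bar b$, a vertex
$w\in W\setminus M$, and a critical set $L_{n+1}\subseteq M$. The third, to
$L_{n+1}$, gives a critical set $L_n$. We have $w\in N\cap\Gamma(d)$ and
\[
\aleph_n\le|L_n|<|L_{n+1}|<\mu<\lambda.
\]
All vertices of $L_n$ and $L_{n+1}$ lie in
$M\cap N\cap\Gamma(w)\cap\Gamma(d)$.

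Let $\rho$ be the cofinality of the order type of $M\cap N\cap\lambda$. Choose
$j\in\{n,n+1\}$ such that $\theta=|L_j|$ is different from $\rho$.

\begin{enumerate}
\item[$\boxplus_1$] The vertices of sort $j$ in $L_j$ are covered by a family
$\cY$ of fewer than $\theta$ sets $Y\in N$, each included in $M\cap S_j$.
\end{enumerate}

These vertices lie in $\pi[M\cap N\cap\lambda]$. If $\rho>\theta$, they lie in
$\pi[M\cap\gamma]$ for one $\gamma\in M\cap N\cap\lambda$. If $\rho<\theta$,
they are covered by $\rho$ such sets. Now use Claim \ref{2.cover} and
$\aleph_{n-1}<\theta$.

For $Y\in\cY$ let
\begin{align*}
Z_Y&=\Gamma(w)\cap\bigl(Y\cup\{u\in S_1\cup\dots\cup S_{j-2}:
|\Gamma(u)\cap Y|\ge2\}\bigr),\\
A_Y&=\{d'\in D:Z_Y\subseteq\Gamma(d')\}.
\end{align*}

\begin{enumerate}
\item[$\boxplus_2$] $|A_Y|\ge\lambda$.
\end{enumerate}

As $Y\subseteq M$ and $j-2<n$, clause (b) of Definition \ref{2.test} gives
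$Z_Y\subseteq M$. If some $z\in Z_Y$ were not adjacent to $d$, then by clause (d)
the vertex $w$ would lie in the countable set
$\Gamma(d)\cap\Gamma(z)\cap W\in M$. So $d\in A_Y$. Since $Y,w\in N$ we have
$A_Y\in N$, and $d\notin N$ gives $\boxplus_2$.

Apply Claim \ref{2.descent} to $L_j$. We get a $\theta$-model $K$ containing
$\langle A_Y:Y\in\cY\rangle$, a vertex $x\in S_j\setminus K$, and a critical set
$L'\subseteq L_j(j,x)\cap K$. Choose $Y\in\cY$ with $x\in Y$. As $|\cY|<\theta$,
both $Y$ and $A_Y$ belong to $K$. By $\boxplus_2$,
\[
|A_Y\cap K|\ge|K\cap\theta|\ge|L'|>\aleph_0 .
\]
If $j>2$, one more application of Claim \ref{2.descent} gives a non-thin set
$L''$ of $(j-2)$-cells, each an initial segment of a member of $L'$, with
$|L''|<|L'|$. If $j=2$, let $L''$ consist of the empty tuple.

Every vertex $u$ of $L''$ lies in $K$ and is adjacent to $x\in Y\setminus K$. So
$\Gamma(u)\cap Y$ is uncountable, and $u\in Z_Y$. Also $x\in Z_Y$. Hence
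$(d',x,\bar u)$ is a flag whenever $d'\in A_Y$ and $\bar u\in L''$.

For each $d'\in A_Y$, some $\bar u\in L''$ has $\lab(d',x,\bar u)\ge0$. For $j=2$
there are no negative labels, and for $j>2$ the $\bar u$ with negative label
form a thin set by clause (f). Since $|A_Y\cap K|>|L''\times\omega|$, there are
distinct $d',d''\in A_Y\cap K$ and $\bar u\in L''$ with
\[
\lab(d',x,\bar u)=\lab(d'',x,\bar u)\ge0 .
\]
By clause (e), $x$ lies in a countable member of $K$. This contradicts
$x\notin K$.
\end{proof}

\section{A large sparse system}

\begin{context}\label{3.context}
Let $\nu=\aleph_{\omega_n}$ and $\lambda=\nu^+$. We use the sorts
\begin{gather*}
S_i=\{i\}\times\omega_i\quad(1\le i<n\text{ or }i=n+2),\\
S_n=\{n\}\times\omega_n\times\nu,\qquad
S_{n+1}=\{n+1\}\times\omega_{n+1}\times\lambda,\\
D=\{d<\lambda:\cf(d)=\omega_{n+1}\}.
\end{gather*}
For $v\notin D$, the \emph{level} $\ell(v)$ is the pair formed by its first two
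coordinates. We write $\ell[a]$ for the set of levels of members of
$a\setminus D$, and $S_{<i}$ for $\bigcup_{j<i}S_j$.

For $d\in D$ fix an increasing cofinal map $g_d:\omega_{n+1}\to d$. Fix also
$f_d:\omega_n\to\nu$ so that any two of the $f_d$ agree at fewer than $\aleph_n$
points. Such functions exist because any $\nu$ members of
$\prod_{\xi<\omega_n}\aleph_{\xi+1}$ have a strict upper bound modulo bounded
sets. Put
\[
E(d)=S_{<n}\cup\{(n,\xi,f_d(\xi)):\xi<\omega_n\}
\cup\{(n+1,\xi,g_d(\xi)):\xi<\omega_{n+1}\}.
\]
Then $\ell$ is injective on $E(d)$. For $d\ne d'$ and $j\in\{n,n+1\}$ we have
$|E(d)\cap E(d')\cap S_j|\le\aleph_{j-1}$. These data keep their properties in
every cofinality preserving extension.

In all graphs on these sorts considered below, the low neighbours of $d$ lie in
$E(d)$. The graph is \emph{full} when every $d$ is adjacent to all of $E(d)$.
\end{context}

\begin{definition}
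We define by induction on $j<k$ when a clique
$c\in S_{j+1}\times\dots\times S_k$ is \emph{rich}. For $j=0$ every such clique
is rich. For $j>0$, it is rich when there are $\aleph_j$ many $v\in S_j$ such
that $\langle v\rangle^\frown c$ is a rich clique. The graph is \emph{rich} when
$\langle d\rangle$ is rich for every $d\in D$.
\end{definition}

Distinct vertices $v$ as above have distinct levels. So ``$\aleph_j$ many'' means
that their levels are unbounded in $\{j\}\times\omega_j$.

\begin{claim}\label{3.rich}
The set of cells of a rich graph is not thin.
\end{claim}

\begin{proof}
Suppose $X_1,\dots,X_k$ witness thinness. Given $d\in D$, choose
$v_{k-1},\dots,v_1$ in turn, keeping $(v_j,\dots,v_{k-1},d)$ rich, so that no
cell in $X_j$ ends with $(v_j,\dots,v_{k-1},d)$. This is possible: the earlier
entries of such a cell lie in $E(d)\cap S_{<j}$, so at most $\aleph_{j-1}$
choices of $v_j$ are excluded. The resulting cell $e_d$ belongs to $X_k$.

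The entry of $e_d$ of sort $n+1$ has third coordinate less than $d$. By Fodor's
lemma this coordinate is constant for $\lambda$ many $d$. The remaining data in
the first $k-1$ entries range over a set of size $\nu$. So $\lambda$ many $e_d$
lie on one line in direction $k$, a contradiction.
\end{proof}

\begin{definition}
Let $\Gamma$ be full, and let $\Gamma^-(v)$ be the set of neighbours of $v$ of
smaller sort. The \emph{guarded pairs} and their \emph{overlaps} are:
\begin{enumerate}
\item[(i)] distinct $v,v'\in S_j$ with $j<k$, with
$I(v,v')=\ell[\Gamma^-(v)]\cap\ell[\Gamma^-(v')]$;
\item[(ii)] distinct $d,d'\in D$, with $I(d,d')=\Gamma(d)\cap\Gamma(d')\cap W$;
\item[(iii)] $d\in D$ and low $x\notin E(d)$, with
$I(d,x)=\Gamma(d)\cap\Gamma(x)\cap W$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{3.main}
Assume $2^{\aleph_i}=\aleph_{i+1}$ for $i\le n+1$. Some $\omega_1$-closed
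cofinality preserving forcing adds a sparse system on the sorts of Context
\ref{3.context} whose graph is full and rich and has countable overlaps.
\end{theorem}

We first prove two lemmas. In both, $\kappa=\omega_i$ with $1\le i\le n+2$, and
we assume $\kappa^{<\kappa}=\kappa$.

\begin{lemma}[The thinning lemma]\label{3.thin}
Let $\Gamma$ be full and rich, with overlaps of size $\le\kappa$. A
$\kappa$-closed $\kappa^+$-c.c.\ forcing adds a full rich subgraph with overlaps
of size $<\kappa$.
\end{lemma}

\begin{proof}
We keep all edges inside $S_{<i}$ and all edges between $D$ and low vertices.
Call the other edges of $\Gamma$ \emph{loose}. Guarded pairs of kind (i) with
$j\le i$ already have overlaps of size $<\kappa$, and we disregard them. The
overlaps of the remaining guarded pairs depend only on loose edges.

A condition is $p=(a_p,\Delta_p)$, where $a_p$ is a set of fewer than $\kappa$
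vertices and $\Delta_p$ is a set of loose edges inside $a_p$. Let $I_p$ denote
overlaps computed from $\Delta_p$. Put $q\le p$ when $a_p\subseteq a_q$,
$\Delta_p=\Delta_q\cap[a_p]^2$, and $I_q=I_p$ on the guarded pairs in $a_p$.
Unions show that the forcing is $\kappa$-closed. Isolated vertices can always be
added. So the graph $\Gamma'$ formed by the kept edges and the generic edges is
full and has overlaps of size $<\kappa$.

\begin{enumerate}
\item[$\boxplus_1$] The forcing is $\kappa^+$-c.c.
\end{enumerate}

Given $\kappa^+$ conditions, we may assume that the sets $a_p$ form a
$\Delta$-system with root $a$, and that the sets $\ell[a_p]$ form one with root
$\Lambda$. We may also assume that the following do not depend on $p$:
\begin{itemize}
\item the set $\Delta_p\cap[a]^2$;
\item the sets $\ell[\Delta_p^-(v)]\cap\Lambda$, for $v\in a$;
\item the values of $I_p$ on the guarded pairs in $a$.
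\end{itemize}
Indeed there are only $\kappa$ possibilities, as the overlaps in $\Gamma$ have
size $\le\kappa$. Let $r$ be the union of two of these conditions $p,q$. We check
that $r\le p$; the case of $q$ is symmetric.

Take a guarded pair in $a_p$ of kind (ii) or (iii). A new common neighbour would
lie in $a_q\setminus a$. Then the pair would lie in $a$, contradicting
$I_q=I_p$.

Now take $v,v'\in a_p$ of kind (i), and a level $\xi\in I_r(v,v')$. If
$\xi\notin\ell[a_p]$, then $v,v'\in a$ and $\xi\in I_q(v,v')=I_p(v,v')$, which is
absurd. So $\xi\in\ell[a_p]$. If $v$ has a $\Delta_q$-neighbour of level $\xi$,
then $v\in a$ and $\xi\in\Lambda$, so it has a $\Delta_p$-neighbour of that level
too. The same applies to $v'$. Hence $\xi\in I_p(v,v')$.

\begin{enumerate}
\item[$\boxplus_2$] Let $i-1\le j<k$ and let $c=(v_{j+1},\dots,v_k)$ be rich in
$\Gamma$, with $v_k=d$. Put $B=E(d)\cap S_{<i}$. Suppose that $p$ contains the
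vertices of $c$, and all loose edges of $\Gamma$ inside $c$ or between $c$ and
$B$. Then $p$ forces that $c$ is rich in $\Gamma'$.
\end{enumerate}

We use induction on $j$. For $j=i-1$, every edge of every cell extending $c$ is
kept or belongs to $\Delta_p$.

Let $j\ge i$ and $q\le p$. There are $v\in S_j$ of arbitrarily high level such
that $\langle v\rangle^\frown c$ is rich in $\Gamma$ and
$\ell(v)\notin\ell[a_q]$. Add $v$ and $B$ to $q$, together with all loose edges
of $\Gamma$ from $v$ to $c$ and to $B$. As $|B|<\kappa$, this is a condition.

It extends $q$. For pairs of kind (i) in $a_q$, the only level which could enter
the overlap is $\ell(v)$. That would require both members of the pair to be in
$c$, which has at most one vertex of each sort. For kinds (ii) and (iii), the
only possible new common neighbour is $v$, when $v\in W$. But then $d$ is its
only neighbour in $D$, and its low neighbours lie in $E(d)$.

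By the induction hypothesis the new condition forces that
$\langle v\rangle^\frown c$ is rich. By density, $\boxplus_2$ follows.

Applying $\boxplus_2$ to $c=\langle d\rangle$ shows that $\Gamma'$ is rich.
\end{proof}

\begin{lemma}[The colouring lemma]\label{3.colour}
Let $\langle Z_d:d\in D\rangle$ have pairwise intersections of size $\le\kappa$.
A $\kappa$-closed $\kappa^+$-c.c.\ forcing adds functions
$h_d:Z_d\to\omega_{i-1}$, any two of which agree at fewer than $\kappa$ points.
\end{lemma}

\begin{proof}
A condition $p$ consists of sets $J_p\subseteq D$ and
$U_p\subseteq\bigcup_dZ_d$ of size $<\kappa$, and a function
\[
h_p:\{(d,z)\in J_p\times U_p:z\in Z_d\}\to\omega_{i-1}.
\]
Put $q\le p$ when $q$ extends $p$ in each coordinate and, for each
$z\in U_q\setminus U_p$, the map $d\mapsto h_q(d,z)$ is injective on
$\{d\in J_p:z\in Z_d\}$. This forcing is $\kappa$-closed. Any $d$ and any $z$ can
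be added to a condition, since $|J_p|\le\aleph_{i-1}$. If $d\ne d'$ are in $J_p$,
then $p$ forces that $h_d$ and $h_{d'}$ agree only inside $U_p$.

Given $\kappa^+$ conditions, we may assume that the $J_p$ and the $U_p$ form
$\Delta$-systems with roots $J$ and $U$, and that the $h_p$ agree on $J\times U$.
After discarding at most $\kappa$ conditions, each $z\in U_p\setminus U$ belongs
to $Z_d$ for at most one $d\in J$. Take two of the remaining conditions $p,q$.
For $z\in U_q\setminus U$, at most one of the values at $(d,z)$ with $d\in J_p$
has been prescribed. So we can choose the others to make these values distinct.
Do the same with $p$ and $q$ interchanged. This gives a common extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.main}]
Start with the largest full graph. It is rich, and its overlaps have size
$\le\aleph_{n+2}$. For $j\in\{n,n+1\}$ start with $Z^j_d=E(d)\cap S_j$.

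We go through the stages $i=n+2,n+1,\dots,1$. At stage $i$, first apply Lemma
\ref{3.thin}. Then, for each $j\in\{n,n+1\}$ with $i<j$, apply Lemma
\ref{3.colour} to the current sets $Z^j_d$, and replace each $Z^j_d$ by the graph
of its colouring. All these forcings preserve cofinalities. Those used up to and
including stage $i$ are $\omega_i$-closed, so $\omega_i^{<\omega_i}=\omega_i$
holds whenever it is needed.

At the end we have a full rich graph $\Gamma$ with countable overlaps. Since
$\ell$ is injective on $S_{<n}$ and on each $E(d)$, its test sets (a)--(d) are
countable. For $j\in\{n,n+1\}$ the successive colourings combine into functions
\[
c_d:E(d)\cap S_j\to\omega_{j-2},
\]
any two of which agree at only countably many points.

It remains to define the labels. Fix $j\in\{n,n+1\}$, put $m=j-2$, and identify
$S_i$ with $\omega_i$ for $1\le i\le m$. For $u<\omega_i$ fix an injection
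$\varphi^i_u:u\to\omega_{i-1}$. Given $\gamma<\omega_m$ and
$\bar u\in\omega_1\times\dots\times\omega_m$, put $\gamma_m=\gamma$. For
$i=m,\dots,1$, put $\gamma_{i-1}=\varphi^i_{u_i}(\gamma_i)$ if $\gamma_i<u_i$, and
stop at $i$ otherwise. If the process reaches $\gamma_0$, let
$F(\gamma,\bar u)=\gamma_0<\omega$. This value and $\bar u$ determine $\gamma$.

Fix $\gamma$. For fixed $u_{i+1},\dots,u_m$, at most $\aleph_{i-1}$ tuples
$(u_1,\dots,u_i)$ make the process stop at $i$, and these form a thin set by
Kuratowski's theorem. Hence the set of all $\bar u$ for which the process stops
is thin. Choose a partition witnessing this, and let $F(\gamma,\bar u)=-i$ on its
$i$-th part.

Finally put $\lab(d,x,\bar u)=F(c_d(x),\bar u)$. The test sets (f) are countable
by the choice of the partitions. If $\lab(d,x,\bar u)=\lab(d',x,\bar u)\ge0$, then
$c_d(x)=c_{d'}(x)$. So the test sets (e) are countable too.
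\end{proof}

\section{A Borel sparse system}

\begin{definition}\label{4.tower}
Give a nonempty sequence $\sigma$ of natural numbers the sort
$i\in\{1,\dots,k\}$ with $\sigma(0)\equiv i\pmod k$. \emph{Twins} are two
distinct members of ${}^{m+1}\omega$ with the same restriction to $m$.

A \emph{tower} is a sequence $t=\langle t_m:1\le m<\omega\rangle$ of finite
systems, with the vertices of $t_m$ in ${}^m\omega$ and sorted in this way, such
that for all $m$:
\begin{enumerate}
\item[(T1)] No test set of $t_{m+1}$ contains twins.
\item[(T2)] Suppose a vertex $d$ of sort $k$ and a low vertex $x$ are adjacent in
$t_{m+1}$. If $d\rest m$ and $x\rest m$ are vertices of $t_m$ with two common
neighbours in $W$, then they are adjacent in $t_m$.
\item[(T3)] If a flag of $t_{m+1}$ restricts to a flag of $t_m$, then the two
flags have the same label.
\end{enumerate}
\emph{Finite towers} $\langle t_1,\dots,t_r\rangle$ are defined in the same way.
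\end{definition}

\begin{definition}
The vertices of the system $\gB$ are the pairs $(t,z)$ with $t$ a tower and
$z\in{}^\omega\omega$, coded as reals. The sort of $(t,z)$ is that of $z$. Two
vertices $(t,z)$ and $(t',z')$ are adjacent when $t=t'$ and, for all large $m$,
the restrictions $z\rest m$ and $z'\rest m$ are adjacent in $t_m$. A flag of
$\gB$ restricts to a flag of $t_m$ for all large $m$. Its label is the eventual
value of their labels, which exists by (T3).
\end{definition}

Clearly $\gB$ is Borel, with a definition which has no parameters.

\begin{claim}\label{4.sparse}
$\gB$ is sparse.
\end{claim}

\begin{proof}
Suppose that a test set $T$ is uncountable. Its members and parameters share one
tower $t$, which we omit from the notation.

\begin{enumerate}
\item[$(*)$] For each $z\in T$ and all large $m$, the sequence $z\rest m$ lies in
the corresponding test set of $t_m$, whose parameters are the restrictions of
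those of $T$.
\end{enumerate}

This is immediate except in case (d). There we must show that $d\rest m$ and
$x\rest m$ are non-adjacent for all large $m$. As $|T|\ge2$, they have two common
neighbours in $W$ for all $m$ from some $m_0$ on. As $d$ and $x$ are not adjacent
in $\gB$, their restrictions are non-adjacent at some $m_1\ge m_0$. By (T2) they
stay non-adjacent for all $m\ge m_1$.

By uncountability there are $m$ and distinct $z,z'\in T$ such that $(*)$ holds for
both from $m$ on, and $z\rest m=z'\rest m$. At the first length where their
restrictions differ we get twins in a test set, contradicting (T1).
\end{proof}

\begin{lemma}[The embedding lemma]\label{4.embed}
Let $\gS$ be a system as in the conclusion of Theorem \ref{3.main}. There is a
c.c.c.\ forcing of cardinality $\lambda=\aleph_{\omega_n+1}$ after which $\gB$ has
a non-thin set of $\lambda$ cells.
\end{lemma}

\begin{proof}
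Let $\Gamma$ be the graph of $\gS$. Call an edge \emph{long} if it joins $D$ to a
low vertex, and \emph{short} otherwise. A finite set $a$ of vertices and a set
$\Delta$ of short edges of $\Gamma$ inside $a$ determine a finite system
$\gs(a,\Delta)$ on $a$. Its edges are those of $\Delta$, together with the long
edges of $\Gamma$ whose ends have two common $\Delta$-neighbours in $W$. Its flags
carry their labels from $\gS$.

\begin{enumerate}
\item[$\boxplus_1$] A test set of $\gs(a,\Delta)$ with at least two members is
included in a test set of $\gS$ with the same parameters.
\end{enumerate}

Again only case (d) needs comment. If $d$ and $x$ have two common neighbours in
$W$ in $\gs(a,\Delta)$ and are not adjacent there, then they are not adjacent in
$\Gamma$.

A condition $p$ consists of such a pair $(a_p,\Delta_p)$, a finite tower
$\langle t^p_1,\dots,t^p_{r_p}\rangle$, and an isomorphism $h_p$ from
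$\gs_p=\gs(a_p,\Delta_p)$ onto $t^p_{r_p}$. Put $q\le p$ when:
\begin{itemize}
\item $a_p\subseteq a_q$, $\Delta_p\subseteq\Delta_q$, and the tower of $q$ extends
that of $p$;
\item $h_q(v)\rest r_p=h_p(v)$ for $v\in a_p$;
\item for $r_p\le m\le r_q$, the map $v\mapsto h_q(v)\rest m$ sends edges of
$\gs_p$ to edges of $t^q_m$.
\end{itemize}
This is a partial order, since edges of $\gs_p$ remain edges of $\gs_q$. It has
cardinality $\lambda$.

\begin{enumerate}
\item[$\boxplus_2$] Any vertex $v\notin a_p$, with any set of short edges of
$\Gamma$ from $v$ to $a_p$, can be added to $p$, increasing $r_p$ by one.
\end{enumerate}

Send $u\in a_p$ to $h_p(u)^\frown0$. Send $v$ to a sequence of length $r_p+1$ and
of the right sort, with an unused first entry. Let the new last system of the
tower be the image of the enlarged system. It has no twins, so (T1) holds. The
hypotheses of (T2) and (T3) can involve only old vertices, and for them these
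clauses follow from the definition of $\gs_p$.

\begin{enumerate}
\item[$\boxplus_3$] The forcing is c.c.c.
\end{enumerate}

Given $\aleph_1$ conditions, we may assume that they have the same tower, of
length $r$. We may assume that the sets $a_p$ form a $\Delta$-system with root
$a$, on which the $h_p$ agree. There are finitely many test sets of $\gS$ with
parameters in $a$, and they are countable. So we may assume that each
$a_p\setminus a$ is disjoint from them. The union $\Lambda$ of the overlaps
$I(w,w')$, for distinct $w,w'\in a\cap W$, is countable. So we may assume that
$\ell[a_p]\cap\Lambda$ is a fixed finite set $\Lambda_0$.

Call an ordered pair $(p,p')$ of distinct conditions bad if some $d\in a_p\cap D$
has a low $\Gamma$-neighbour $x\in a_{p'}\setminus a$ with $\ell(x)\in\Lambda_0$.
Since $\ell$ is injective on $E(d)$, each $p$ is the first member of at most
$b=|a_p|\cdot|\Lambda_0|$ bad pairs, and $b$ does not depend on $p$. Among any
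$2b+2$ of the conditions there are therefore $p\ne p'$ such that neither $(p,p')$
nor $(p',p)$ is bad.

Let $a_q=a_p\cup a_{p'}$ and $\Delta_q=\Delta_p\cup\Delta_{p'}$. Then
\begin{enumerate}
\item[$(**)$] $\gs_q$ has no edge between $a_p\setminus a$ and
$a_{p'}\setminus a$.
\end{enumerate}
Such an edge would be a long edge $\{d,x\}$. Its ends would have two common
$\Delta_q$-neighbours in $W$, necessarily in $a$. Then $\ell(x)\in\Lambda_0$, and
one of the two pairs would be bad.

Put $h_q(v)=h_p(v)^\frown0$ for $v\in a_p$, and $h_q(v)=h_{p'}(v)^\frown1$ for
$v\in a_{p'}\setminus a$. Extend the tower by the image of $\gs_q$. We check the
three clauses of Definition \ref{4.tower}.

Twins come from a vertex of $a_p\setminus a$ and a vertex of $a_{p'}\setminus a$.
Suppose both lie in a test set of $\gs_q$. Its parameters are adjacent to both,
so they lie in $a$ by $(**)$. By $\boxplus_1$, the set $a_p\setminus a$ then meets
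a test set of $\gS$ with parameters in $a$, which we excluded. This proves (T1).

By $(**)$, every edge and every flag of $\gs_q$ lies inside $a_p$ or inside
$a_{p'}$, say $a_p$. Its restriction to length $r$ is then its image under $h_p$.
A long edge of $\Gamma$ whose ends have two common neighbours in $W$ in $\gs_p$ is
an edge of $\gs_p$, which gives (T2). All labels come from $\gS$, which gives
(T3). Thus $q$ is a condition extending $p$ and $p'$, and $\boxplus_3$ holds.

By $\boxplus_2$, a generic filter yields a tower $t$ and a sort preserving
injection $h(v)=(t,\bigcup_ph_p(v))$ from the vertices of $\gS$ into $\gB$. Let
$\Gamma^*$ be the union of the graphs of the $\gs_p$, for $p$ in the filter. By
the definition of the order, $h$ sends edges of $\Gamma^*$ to edges of $\gB$.

\begin{enumerate}
\item[$\boxplus_4$] $\Gamma^*$ is rich.
\end{enumerate}

Let $\Gamma^{**}$ be $\Gamma^*$ with all long edges of $\Gamma$ added. Suppose
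$c\in S_{j+1}\times\dots\times S_k$ is rich in $\Gamma$, and $p$ contains $c$ with
all its short edges. Then $p$ forces that $c$ is rich in $\Gamma^{**}$. This
follows by induction on $j$: by $\boxplus_2$ it is dense below $p$ to add a vertex
$v$ of arbitrarily high level, with its short edges to $c$, such that
$\langle v\rangle^\frown c$ is rich in $\Gamma$. Hence $\Gamma^{**}$ is rich.

Fix $d\in D$. As $|E(d)|=\aleph_{n+1}$, at most $\aleph_{n+1}$ vertices $w$ are the
unique common $\Gamma^*$-neighbour in $W$ of $d$ and some $x\in E(d)$. For any
other $w\in W$, every cell of $\Gamma^{**}$ ending with $(w,d)$ is a cell of
$\Gamma^*$. So $(w,d)$ is rich in $\Gamma^*$ for $\aleph_{n+2}$ many $w$, and
$\boxplus_4$ holds.

By Claim \ref{3.rich}, the $\lambda$ cells of $\Gamma^*$ form a non-thin set. Since
$h$ is injective, their images form a non-thin set of cells of $\gB$.
\end{proof}

\section{Freeness and categoricity}

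\begin{definition}
Let $C$ be the set of cells of $\gB$, and let $G_n=G^+(C)$, as in Definition
\ref{1.group}.
\end{definition}

The vector space of Definition \ref{1.group} consists of the finite rational
combinations of a Borel set of symbols. So it is a standard Borel space with
Borel operations. A vector $g$ belongs to $G_n$ exactly when:
\begin{itemize}
\item the finitely many $e$ with $y_e$ occurring in $g$ belong to $C$;
\item for some integers $m_e$ and $j_e\ge0$, indexed by these $e$, the vector
$g-\sum_em_ey_{e,j_e}$ is an integer combination of the $x_{L,\sigma}$.
\end{itemize}
This is a Borel condition. Thus $G_n$ is a Borel abelian group, and we code its
elements as reals. It has cardinality continuum, as it contains all the
$x_{L,\sigma}$.

\begin{claim}\label{5.cohen}
If $\bV\models\mathrm{CH}$ and $\bar c=\langle c_\xi:\xi<\kappa\rangle$ is generic
for adding $\kappa$ Cohen reals, then $C$ is thin in $\bV[\bar c]$.
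\end{claim}

\begin{proof}
Work in $\bV[\bar c]$. For each real $x$ choose a countable $u_x\subseteq\kappa$
in $\bV$ with $x\in\bV[\bar c\rest u_x]$. Let $R_x$ be the set of reals of that
model; it has cardinality $\aleph_1$.

Suppose $C$ is not thin. Apply Claim \ref{2.descent} to a critical subset, and
then to the resulting critical set of $(n+2)$-cells. We get a $\theta$-model $N$
containing the map $x\mapsto R_x$, with $\theta>\aleph_1$, and a vertex
$d\in D\setminus N$ with at least $\aleph_2$ neighbours $w\in W\cap N$. By CH in
$\bV$, for $\aleph_2$ of these $w$ the set $u_w\cap u_d$ is one and the same set
$u$. All these $w$ belong to
\[
\bV'=\bV[\bar c\rest(\kappa\setminus(u_d\setminus u))].
\]
On the other hand $d\notin\bV'$. Otherwise $d\in\bV[\bar c\rest u]$ by mutual
genericity, so $d\in R_w\subseteq N$ for any of these $w$.

Now $\bV[\bar c]$ is an extension of $\bV'$ by a countable forcing. So there are a
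name $\dot d$, a condition $q$, and an uncountable set $Z\subseteq W$ in $\bV'$,
such that $q$ forces $\dot d$ to be a member of $D\setminus\bV'$ adjacent to all
of $Z$. Add to $\bV'$ two mutually generic filters containing $q$. They give two
distinct members of $D$ adjacent to all of $Z$, and $Z$ is still uncountable. This
contradicts Claim \ref{4.sparse} in that model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0.groups}]
1) A subgroup of cardinality $\le\aleph_{\omega_n}$ lies in $G^+(X)$ for some
$X\subseteq C$ with $|X|\le\aleph_{\omega_n}$. By Claim \ref{4.sparse} and Theorem
\ref{2.small}, $X$ is thin. By Claim \ref{1.free}, $G^+(X)$ is free, and so are its
subgroups.

2) This follows from Claims \ref{5.cohen} and \ref{1.free}.

3) Force as in Theorem \ref{3.main} and then as in Lemma \ref{4.embed}, and apply
Claim \ref{1.free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0.main}]
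We use the standard way of forcing GCH. The Easton support product of the
collapses $\mathrm{Col}(\beth_\beta^+,\beth_{\beta+1})$, for $\beta\le\alpha$, is
$\omega_1$-closed. In its extension $\bV_0$ we have
$2^{\aleph_\beta}=\aleph_{\beta+1}=(\beth_\beta^+)^{\bV}$ for $\beta\le\alpha$. The
cardinal $\kappa=\aleph_\alpha^{\bV_0}$ has uncountable cofinality, so
$\kappa^{\aleph_0}=\kappa$ in $\bV_0$. Adding $\kappa$ Cohen reals to $\bV_0$ shows
that $\gK$ contains an $\alpha$-pair.

1) Let $\alpha\le\omega_n$, and take any $\alpha$-pair. Each of its two extensions
satisfies $2^{\aleph_0}\le\aleph_{\omega_n}$. By Theorem \ref{0.groups}(1), $G_n$ is
free of rank $2^{\aleph_0}$ in each of them. The two ranks are equal, so the two
groups are isomorphic in the larger extension.

2) Let $\alpha>\beth_{n-1}^+$. Then $\kappa\ge\aleph_{\omega_n+1}$ in $\bV_0$. Let
$\bV_1$ be the extension of $\bV_0$ given by Theorem \ref{3.main}. It satisfies CH
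and $\kappa^{\aleph_0}=\kappa$. Let $\bV_2$ be obtained from $\bV_1$ by adding
$\kappa$ Cohen reals. The system from Theorem \ref{3.main} keeps all its properties
in $\bV_2$. Let $\bV_3$ be the c.c.c.\ extension of $\bV_2$ given by Lemma
\ref{4.embed}.

The models $\bV_2$ and $\bV_3$ have the same cardinals, and both satisfy
$2^{\aleph_0}=\kappa=\aleph_\alpha$. The group $G_n[\bV_2]$ is free in $\bV_2$ by
Theorem \ref{0.groups}(2), hence also in $\bV_3$. The group $G_n[\bV_3]$ is not free
in $\bV_3$. So the two groups are not isomorphic.

3) Assume GCH. Then we may take $\bV_0=\bV$, and the model $\bV_1$ does not depend
on $\alpha$. In $\bV_1$ every cardinal $\kappa$ of uncountable cofinality satisfies
$\kappa^{\aleph_0}=\kappa$, so there are $\alpha$-pairs of Cohen forcings for all
relevant $\alpha$. The argument for (1) applies to c.c.c.\ pairs over $\bV_1$. For
$\alpha>\omega_n$, the models $\bV_2$ and $\bV_3$ above are c.c.c.\ extensions of
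$\bV_1$. The assertion about Cohen forcing follows from Theorem
\ref{0.groups}(2), since $\bV_1$ satisfies CH.
\end{proof}

\section{Concluding Remarks}

By Theorem \ref{0.main}, any threshold for a transfer theorem for Borel structures
is at least $\aleph_{\omega_\omega}$, already for abelian groups. Our method stops
there because the labels of \S3 code an ordinal below $\omega_m$ by $m$ vertices and
an integer. Without definability, almost free non-free abelian groups exist in ZFC
in unboundedly many cardinals below the first fixed point of the aleph function
\cite{MS}.

\begin{question}
Are there Borel abelian groups whose categoricity stops arbitrarily high below the
first $\alpha$ with $\aleph_\alpha=\alpha$?
\end{question}

For c.c.c.\ forcing we have shown only that the failure of transfer is consistent.
The preparation in \S3 keeps CH but makes $2^{\aleph_1}$ large.

\begin{question}
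Does the c.c.c.\ version of Conjecture \ref{0.conj} fail in every model of GCH?
\end{question}

Finally, our groups are Borel structures, as the conjecture allows, but we have not
made their operations continuous.

\begin{question}
Does Conjecture \ref{0.conj} hold for Polish algebras, that is, for Polish spaces
with continuous operations?
\end{question}

\end{document}
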